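\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{xpl}{\medskip\noindent{\bf Example}\ }{\hfill$\Box$\medskip}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mass}{\mathbf M}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Polarized Manifolds, Minimizing 2-Forms, and\\
K\"ahler Metrics of Constant Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun's Riemannian characterization of K\"ahler surfaces of constant negative
scalar curvature is extended to every dimension $2m$, without gauge theory. Any
K\"ahler metric of constant non-positive scalar curvature minimizes the
$L^m$-norm of scalar curvature among the Riemannian metrics which are adapted to
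its K\"ahler class and lie in a H\"older neighborhood of the space of
almost-K\"ahler metrics. Every minimizer is K\"ahler. For $m\geq 3$, the
corresponding assertion about all adapted metrics is false in general. On a
polystable projective bundle of any rank over a curve of genus $\geq 2$, the
minimizers are locally symmetric.
\end{abstract}

\section{Introduction}

A K\"ahler metric of constant scalar curvature minimizes Calabi's functional
$\int s^2d\mu$ in its K\"ahler class \cite{cal}. In 1995, LeBrun \cite{leb}
discovered that much more is true in real dimension 4. If the constant is
negative, Seiberg--Witten theory shows that the metric also minimizes this
functional among all Riemannian metrics which induce the same splitting
$H^2=H^+\oplus H^-$, and that every other minimizer is K\"ahler. He used this to
extend a theorem of Burns and de Bartolomeis \cite{bb} on ruled surfaces.

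Calabi's problem makes sense in all dimensions, and so one would like to know
whether its solutions always have a Riemannian characterization. In dimension
$2m$ the scale-invariant functional is $\int|s|^md\mu$. The closest earlier
results of which we are aware concern Einstein metrics: Dai, Wang and Wei
\cite{dww} proved that a K\"ahler--Einstein metric with $s\leq0$ is linearly
stable, and that it locally maximizes the Yamabe constant if its infinitesimal
complex deformations are integrable. But a non-Einstein metric of constant
negative scalar curvature is not even a critical point of $\int|s|^md\mu$, so
one must first find the right constraint. The recently announced bound for this
functional in terms of simplicial volume \cite{oai} holds in all dimensions,
but involves no K\"ahler class, and is vacuous on simply connected or ruled
manifolds.

We will replace the splitting of $H^2$ with a conformally invariant norm on
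$H^2$, and the Seiberg--Witten equations with the Euler--Lagrange equation of
this norm. The outcome, Theorem \ref{main}, is the sharp inequality
$$\int_M|s|^md\mu\geq\frac{(4\pi m)^m}{m!}\,
\frac{|c_1\cdot\kappa^{m-1}|^m}{(\kappa^m)^{m-1}}$$
for Riemannian metrics adapted to a symplectic class $\kappa$ with
$c_1\cdot\kappa^{m-1}\leq0$. Equality characterizes the K\"ahler metrics of
constant scalar curvature. The competitors range over a $C^{0,\gamma}$
neighborhood of the set of all almost-K\"ahler metrics in the class. They need
not be close to a K\"ahler metric, and no bound is imposed on their curvature.
As an application, we will identify the minimizers on ruled manifolds of any
dimension.

Unlike LeBrun's theorem, ours does not cover every adapted metric. An example
will show that some restriction is unavoidable in each dimension $2m\geq6$.

\section{Polarizations}

Throughout, $M$ is a smooth compact connected oriented manifold of dimension
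$2m\geq4$, and $\kappa\in H^2(M,\R)$ satisfies $\kappa^m>0$. Metrics and forms
are smooth unless we say otherwise.

Let $g$ be a Riemannian metric. At each point, a 2-form can be written as
$$\eta=\sum_{j=1}^m\lambda_j\,e^{2j-1}\wedge e^{2j},\qquad\lambda_j\geq0,$$
in some orthonormal coframe. We call the $\lambda_j$ its {\em eigenvalues}.
Their sum $\mass_g(\eta)=\sum\lambda_j$ is the {\em mass} of $\eta$ in the sense
of Federer \cite{fed}, while the Euclidean norm is given by
$|\eta|^2=\sum\lambda_j^2$. For $a\in H^2(M,\R)$, set
\begin{equation}\label{norm}
\|a\|_g=\inf_{\eta\in a}\Big(\int_M\mass_g(\eta)^m\,d\mu_g\Big)^{1/m}.
\end{equation}
This norm depends only on the conformal class of $g$. Conformally invariant
norms on cohomology are familiar in systolic geometry \cite{bk}; for us it will
be essential that the integrand is built from the mass. The inequality of
arithmetic and geometric means gives
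\begin{equation}\label{amgm}
\|\kappa\|_g\geq m\,(\kappa^m/m!)^{1/m}.
\end{equation}

The class $\kappa$ determines a decomposition
$$H^2(M,\R)=\R\kappa\oplus P,\qquad P=\{a~|~a\cdot\kappa^{m-1}=0\},$$
which we regard as a polarization of $M$.

\begin{defn}
A metric $g$ is {\em adapted} to $\kappa$ if $\|\kappa+a\|_g\geq\|\kappa\|_g$
for all $a\in P$.
\end{defn}

\begin{xpl}
If $m=2$, then $g$ is adapted to $\kappa$ iff $\kappa$ belongs to the space
$H^+(g)$ of self-dual harmonic classes. Indeed,
$\mass(\eta)^2=2\max(|\eta^+|^2,|\eta^-|^2)$, so $\|a\|^2\geq2(a^+)^2$, with
equality when $a\in H^+$. If $\kappa\in H^+$ and $a\in P$, it follows that
$\|\kappa+a\|^2\geq2\kappa^2=\|\kappa\|^2$. Conversely, if $g$ is adapted,
comparing $\kappa$ with the multiple of $\kappa^+$ that lies in $\kappa+P$ gives
$(\kappa^+)^2\leq\kappa^2$, and hence $\kappa^-=0$.
\end{xpl}

Now suppose that $\eta$ is non-degenerate. The polar decomposition of the
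corresponding skew endomorphism produces a $g$-orthogonal almost-complex
structure $J$ which is compatible with $\eta$. We call
$$\omega=g(J\cdot,\cdot)=\sum e^{2j-1}\wedge e^{2j}$$
the {\em polar part} of $\eta$. It need not be closed when $\eta$ is. Every
2-form $\beta$ satisfies
\begin{equation}\label{wirt}
\langle\beta,\omega\rangle\leq\mass_g(\beta),
\end{equation}
with equality for $\beta=\eta$. In terms of endomorphisms,
$\mass(\eta)=\frac12\tr\sqrt{-\eta^2}$, so the mass is a smooth function on
non-degenerate forms. By (\ref{wirt}), its gradient at $\eta$ is $\omega$.

\begin{lem}\label{el}
Let $\eta\in\kappa$ be symplectic, and let $\hat g=\frac1m\mass_g(\eta)\,g$, so
that $\mass_{\hat g}(\eta)\equiv m$. Let $V$ be the volume of $\hat g$, let
$\omega$ be the polar part of $\eta$ with respect to $\hat g$, and put
$\Omega=\omega^{m-1}/(m-1)!$. The following are equivalent:
\begin{enumerate}
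\item[(i)] $\eta$ attains the infimum defining $\|\kappa\|_g$;
\item[(ii)] $\eta$ is a critical point of $\int\mass_g^m\,d\mu_g$ in its class;
\item[(iii)] $d\Omega=0$.
\end{enumerate}
When they hold, we have, for every $a\in H^2(M,\R)$,
\begin{equation}\label{der}
\|\kappa\|_g=mV^{1/m},\qquad
\frac{d}{dt}\Big|_{t=0}\|\kappa+ta\|_g=\frac{a\cdot[\Omega]}{V^{1-1/m}}.
\end{equation}
\end{lem}
\begin{proof}
By conformal invariance, we may compute with $\hat g$. Since
$\Omega=\star\omega$,
\begin{equation}\label{var}
\frac{d}{dt}\Big|_{t=0}\int_M\mass(\eta+t\beta)^md\mu=m^m\int_M\beta\wedge\Omega .
\end{equation}
Letting $\beta$ range over the exact forms, we get
(i)$\Rightarrow$(ii)$\Rightarrow$(iii). If $d\Omega=0$, then (\ref{wirt}) and
H\"older's inequality give
\begin{equation}\label{low}
\|a\|_g\geq V^{-1+1/m}\,a\cdot[\Omega]
\end{equation}
for every class $a$. As $\kappa\cdot[\Omega]=mV$, this proves (i) and the first
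formula. Finally, choose $\beta\in a$. The function $\|\kappa+ta\|_g$ is bounded
below by (\ref{low}), and above by $(\int\mass(\eta+t\beta)^md\mu)^{1/m}$. By
(\ref{var}), these bounds agree to first order at $t=0$.
\end{proof}

In this situation $g$ is therefore adapted to $\kappa$ iff $[\Omega]$ is a
multiple of $\kappa^{m-1}$.

\begin{xpl}
Let $g$ be almost-K\"ahler, with symplectic form $\omega\in\kappa$. Then
$\omega$ is its own polar part, and satisfies (iii). Thus $g$ is adapted to
$\kappa$, and equality holds in (\ref{amgm}). In particular, every K\"ahler
metric is adapted to its K\"ahler class.
\end{xpl}

\section{Minimizing 2-Forms}

From now on, $\kappa$ is the class of a symplectic form, and
$c_1\in H^2(M,\R)$ is the first Chern class of that form. Let $\mathcal A$ be
the set of all almost-K\"ahler metrics whose symplectic forms have class
$\kappa$ and first Chern class $c_1$. It contains all the K\"ahler metrics with
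these invariants, whatever their complex structures.

\begin{defn}\label{adm}
A metric $g$ is {\em admissible} if the infimum defining $\|\kappa\|_g$ is
attained by a symplectic form $\eta$, with first Chern class $c_1$, whose
eigenvalues satisfy $\max\lambda_j\leq6\min\lambda_j$ at each point.
\end{defn}

This condition is conformally invariant. It is modeled on the use of nowhere
zero self-dual harmonic forms in dimension 4; cf.\ \cite{leb2}. There, such a
form makes the metric conformally almost-K\"ahler. One cannot expect this of an
open set of metrics when $m\geq3$, since by Darboux's theorem conformally
almost-K\"ahler metrics depend locally on at most $m^2+3m+1$ functions, and
general metrics on $2m^2+m$. Admissibility, on the other hand, survives small
perturbations. Fix any $\gamma\in(0,1)$.

\begin{thm}\label{open}
Each $g_0\in\mathcal A$ has a $C^{0,\gamma}$ neighborhood in which every smooth
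metric $g$ is admissible. The minimizing form $\eta$ can be chosen to depend
smoothly on $g$, with respect to the $C^{0,\gamma}$ norms, and to equal the
symplectic form of $g_0$ when $g=g_0$.
\end{thm}
\begin{proof}
In this proof, $\omega$ is the symplectic form of $g_0$, and all inner products
and adjoints are those of $g_0$. For a metric $g$ and a non-degenerate 2-form
$\eta$, put
$$W_g(\eta)=\mass_g(\eta)^m\,\frac{d\mu_g}{d\mu_{g_0}},$$
and let the 2-form $W_g'(\eta)$ be its fiberwise gradient. Let $\Pi$ be the
$L^2$ projection onto exact 2-forms. This is a pseudo-differential operator of
order zero, and so is bounded on $C^{0,\gamma}$ \cite[Ch.~13]{tay}. Let
$\mathcal E\subset C^{0,\gamma}$ be its image. The map
$$F(g,\beta)=\Pi\,W'_g(\omega+\beta)\in\mathcal E$$
is defined and smooth for $C^{0,\gamma}$ metrics $g$ near $g_0$ and small
$\beta\in\mathcal E$. It vanishes exactly when $\omega+\beta$ is a critical
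point of $\int\mass_g^md\mu_g$ in its class. In particular, $F(g_0,0)=0$.

To linearize, write $\beta=\beta'+\beta''$, with $\beta'$ the $J$-invariant part
and $\beta''$ the anti-invariant part. If $b=b'+b''$ is the corresponding
endomorphism, then $-(J+b)^2=1-2Jb'-b^2$. Expanding the square root gives
$$\mass_{g_0}(\omega+\beta)=m+\langle\beta,\omega\rangle+\tfrac12|\beta''|^2
+O(|\beta|^3).$$
We also have the pointwise identity
$$q(\beta):=\star\frac{\beta\wedge\beta\wedge\omega^{m-2}}{(m-2)!}
=\langle\beta,\omega\rangle^2-|\beta'|^2+|\beta''|^2 .$$
The quadratic term in the expansion of $W_{g_0}(\omega+\beta)$ is therefore
\begin{equation}\label{hess}
\frac{m^m}{2}\Big(|\beta''|^2+\frac{m-1}{m}\langle\beta,\omega\rangle^2\Big)
=\frac{m^m}{4}\Big(|\beta|^2+\frac{m-2}{m}\langle\beta,\omega\rangle^2+q(\beta)\Big).
\end{equation}
The gradient of $q$ is a multiple of $\star(\beta\wedge\omega^{m-2})$. For exact
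$\beta$ this is co-closed, and so is annihilated by $\Pi$. Hence
$\partial_\beta F(g_0,0)$ is the restriction to $\mathcal E$ of
$\frac12m^m\,T$, where
$$T\beta=\beta+\frac{m-2}{m}\,\Pi\big(\langle\Pi\beta,\omega\rangle\,\omega\big).$$
Now $T$ is a self-adjoint pseudo-differential operator of order zero, and both
$T$ and its principal symbol are $\geq1$. It therefore has a pseudo-differential
inverse of order zero. Since $T$ commutes with $\Pi$, it restricts to an
isomorphism of $\mathcal E$. The implicit function theorem thus provides a
smooth map $g\mapsto\beta(g)$ with $\beta(g_0)=0$ and $F(g,\beta(g))=0$.

Write $\beta(g)=d\theta$, where $\theta\in C^{1,\gamma}$ and $d^*\theta=0$. Then
$\theta$ is a weak solution of the quasi-linear system
$$d^*W'_g(\omega+d\theta)+dd^*\theta=0 .$$
Because $q$ vanishes on decomposable forms, (\ref{hess}) shows that this system
satisfies the strict Legendre--Hadamard condition at $(g_0,0)$, and hence also
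nearby. When $g$ is smooth, elliptic regularity for $C^1$ solutions
\cite[Ch.~6]{mor} shows that $\theta$ is smooth.

For $g$ close to $g_0$, the closed form $\eta=\omega+d\theta$ is uniformly close
to $\omega$. It is thus symplectic, with first Chern class $c_1$, and its
eigenvalues are close to $1$. By Lemma \ref{el}, it attains the infimum.
\end{proof}

\section{Scalar Curvature}

Let $(g,J,\omega)$ be almost-Hermitian, with Levi-Civita connection $\nabla$.
Projecting $\nabla$ to $T^{1,0}$ and $T^{0,1}$ gives a connection $D$ which
preserves $g$ and $J$. If $R^D$ is its curvature on $T^{1,0}$, the closed form
$\rho=i\tr R^D$ represents $2\pi c_1(M,J)$.

For almost-K\"ahler metrics it is well known that
$s\leq2\langle\rho,\omega\rangle$, and Blair \cite{bla} showed that the integral
of the right-hand side is a symplectic invariant. The integral is still
cohomological if we only know that $d^*\omega=0$, but the inequality can then
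fail, as it does for the nearly K\"ahler structure on $S^6$. The key point of
this paper is that the offending term is controlled when $\omega$ is the polar
part of a closed form.

\begin{lem}\label{curv}
Let $\eta$ be a symplectic form whose eigenvalues with respect to $g$ satisfy
$\max\lambda_j\leq6\min\lambda_j$, and suppose that its polar part $\omega$ is
co-closed. Then
$$s\leq2\langle\rho,\omega\rangle ,$$
with equality at a point iff $\nabla J=0$ there.
\end{lem}
\begin{proof}
Extend $g$ complex-bilinearly, and let $Z_a$ be a local frame of $T^{1,0}$ with
$g(Z_a,\bar Z_b)=\delta_{ab}$. For $Z,Z'$ of type $(1,0)$, the expression
$\alpha(X;Z,Z')=g(\nabla_XZ,Z')$ is tensorial and skew in $Z,Z'$. It vanishes iff
$\nabla J$ does. Put
$$A_{abc}=\alpha(Z_a;Z_b,Z_c),\quad B_{abc}=\alpha(\bar Z_a;Z_b,Z_c),\quad
S_{abc}=A_{abc}+A_{bca}+A_{cab}.$$
Then $S$ is totally skew. We write $|A|^2$, $|B|^2$, $|S|^2$ for the sums of the
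squared moduli over all ordered triples of indices. Since
$(\nabla_X\omega)(Z,Z')=2i\alpha(X;Z,Z')$, while $\nabla_X\omega$ has no
$(1,1)$-part, the equation $d^*\omega=0$ says that
\begin{equation}\label{bal}
\sum_aB_{aab}=0 .
\end{equation}
We first show that (\ref{bal}) implies
\begin{equation}\label{scal}
s=2\langle\rho,\omega\rangle-2|B|^2-2|A|^2+\tfrac43|S|^2 .
\end{equation}
Identities of this kind are standard in almost-Hermitian geometry
(cf.\ \cite{gau}), but we give the derivation because the coefficients matter.

Write $R(X,Y,U,U')=g([\nabla_X,\nabla_Y]U-\nabla_{[X,Y]}U,U')$. Then
$$s=2\sum_{a,b}R(\bar Z_a,\bar Z_b,Z_b,Z_a)+2\sum_{a,b}R(Z_a,\bar Z_b,Z_b,\bar Z_a),$$
and the first Bianchi identity turns this into $s=4s_1+2s_2$, where
$$s_1=\sum_{a,b}R(\bar Z_a,\bar Z_b,Z_b,Z_a),\qquad
s_2=\sum_{a,b}R(Z_a,\bar Z_a,Z_b,\bar Z_b).$$
In terms of the 1-forms $\alpha_{bc}=\alpha(\,\cdot\,;Z_b,Z_c)$, we have
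$\nabla Z_b=DZ_b+\sum_c\alpha_{bc}\bar Z_c$. The Gauss equation for the
sub-bundle $T^{1,0}$ thus reads
$$\sum_bR(\,\cdot\,,\,\cdot\,,Z_b,\bar Z_b)=-i\rho+\sum_{b,c}\alpha_{bc}\wedge\bar\alpha_{bc}.$$
Since $\sum_a\rho(Z_a,\bar Z_a)=i\langle\rho,\omega\rangle$, this gives
$$s_2=\langle\rho,\omega\rangle+|A|^2-|B|^2 .$$
The Codazzi equation reads
$$R(X,Y,Z,Z')=(D_X\alpha)(Y;Z,Z')-(D_Y\alpha)(X;Z,Z')+\alpha(\mathcal T(X,Y);Z,Z'),$$
where the torsion $\mathcal T$ of $D$ satisfies
$\mathcal T(\bar Z_a,\bar Z_b)=-\sum_c(\bar A_{abc}-\bar A_{bac})Z_c$. When we
form the sum $s_1$, the first two terms become $D$-derivatives of the trace
(\ref{bal}), and so vanish. Hence
$$s_1=\sum_{a,b,c}A_{cab}(\bar A_{abc}+\bar A_{bca})=\tfrac13|S|^2-|A|^2,$$
and (\ref{scal}) follows.

We now use the equation $d\eta=0$. The form $\eta$ is of type $(1,1)$, and at a
given point we may assume that $\eta(Z_a,\bar Z_b)=i\lambda_a\delta_{ab}$.
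Differentiating $\eta(Z_b,Z_c)=0$ gives
$$(\nabla_{Z_a}\eta)(Z_b,Z_c)=i(\lambda_b+\lambda_c)A_{abc}.$$
Fix $a<b<c$, and set $x=(A_{abc},A_{bca},A_{cab})\in\mathbb C^3$. The vanishing
of $d\eta(Z_a,Z_b,Z_c)$ says that $x$ is orthogonal to the real vector
$$w=(\lambda_b+\lambda_c,\ \lambda_c+\lambda_a,\ \lambda_a+\lambda_b).$$
So $S_{abc}$ is the inner product of $x$ with the component of $(1,1,1)$
orthogonal to $w$, and therefore
$$|S_{abc}|^2\leq\Big(3-\frac{4}{1+r}\Big)|x|^2,\qquad
r=\frac{\lambda_a^2+\lambda_b^2+\lambda_c^2}{(\lambda_a+\lambda_b+\lambda_c)^2}.$$
We claim that $r\leq19/32$. By homogeneity, it suffices to check that
$$13(\lambda_a^2+\lambda_b^2+\lambda_c^2)
-38(\lambda_a\lambda_b+\lambda_b\lambda_c+\lambda_c\lambda_a)\leq0$$
on the cube $[1,6]^3$. This expression is convex in each variable, so only the
vertices matter. It vanishes at $(6,1,1)$, and is negative at $(1,1,1)$,
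$(6,6,1)$ and $(6,6,6)$.

Thus $|S_{abc}|^2\leq\frac{25}{51}|x|^2$. The triple $\{a,b,c\}$ contributes
$6|S_{abc}|^2$ to $|S|^2$ and $2|x|^2$ to $|A|^2$, while repeated indices
contribute nothing to $|S|^2$. Hence $|S|^2\leq\frac{75}{51}|A|^2$, and
(\ref{scal}) yields
$$s\leq2\langle\rho,\omega\rangle-2|B|^2-\tfrac{2}{51}|A|^2 .$$
Equality in the lemma thus forces $\alpha=0$. The converse is clear from
(\ref{scal}).
\end{proof}

This gives an estimate which requires neither adaptedness nor a sign condition.
Let
$$\mathcal S(g)=\frac{\int_Ms_g\,d\mu_g}{(\int_Md\mu_g)^{1-1/m}},\qquad
\tau=\frac{c_1\cdot\kappa^{m-1}}{\kappa^m}.$$
Recall that the Yamabe constant $Y[g]$ is the infimum of $\mathcal S$ over the
conformal class of $g$.

\begin{thm}\label{est}
Let $g$ be admissible, let $\eta$ be as in Definition \ref{adm}, and let
$\hat g$ and $\omega=\hat g(J\cdot,\cdot)$ be as in Lemma \ref{el}. Then
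$$Y[g]\leq\mathcal S(\hat g)\leq4\pi\,\frac{d}{dt}\Big|_{t=0}\|\kappa+tc_1\|_g ,$$
and the second inequality is an equality iff $(\hat g,J)$ is K\"ahler. If $g$ is
adapted to $\kappa$, the right-hand side equals $4\pi\tau\|\kappa\|_g$.
\end{thm}
\begin{proof}
By Lemma \ref{el}, $\omega$ is co-closed with respect to $\hat g$, so Lemma
\ref{curv} applies. Since $J$ is compatible with $\eta$, its first Chern class
is $c_1$. Hence
$$\int_Ms_{\hat g}\,d\mu_{\hat g}\leq2\int_M\rho\wedge\Omega=4\pi\,c_1\cdot[\Omega],$$
with equality iff $J$ is parallel. Now apply (\ref{der}). For the last
assertion, note that $c_1-\tau\kappa\in P$, and that for adapted $g$ the
derivative of the norm at $\kappa$ vanishes on $P$.
\end{proof}

We can now prove the main result. Write $s_-=\max(-s,0)$.

\begin{thm}\label{main}
Suppose that $c_1\cdot\kappa^{m-1}\leq0$. Then every admissible Riemannian metric
$g$ adapted to $\kappa$ satisfies
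\begin{equation}\label{sharp}
\int_M(s_-)^m\,d\mu\geq\frac{(4\pi m)^m}{m!}\,
\frac{|c_1\cdot\kappa^{m-1}|^m}{(\kappa^m)^{m-1}} .
\end{equation}
Equality holds iff some constant multiple of $g$ is a K\"ahler metric of
constant scalar curvature, with K\"ahler class $\kappa$ and first Chern class
$c_1$. In particular, these assertions hold for all adapted metrics in a
conformally invariant $C^{0,\gamma}$ neighborhood of $\mathcal A$.
\end{thm}
\begin{proof}
Write $\hat g=u^{2/(m-1)}g$. By H\"older's inequality,
$$\int_Ms_{\hat g}\,d\mu_{\hat g}
=\int_M\Big(\frac{4m-2}{m-1}|du|^2+su^2\Big)d\mu
\geq-\|s_-\|_{L^m}\,V^{1-1/m},$$
with equality iff $u$ is constant and $s$ is a non-positive constant. As
$\tau\leq0$, Theorem \ref{est} and (\ref{amgm}) now give
\begin{equation}\label{chain}
-\|s_-\|_{L^m}\leq\mathcal S(\hat g)\leq4\pi\tau\|\kappa\|_g
\leq4\pi m\tau\,(\kappa^m/m!)^{1/m},
\end{equation}
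which is (\ref{sharp}).

If equality holds, then $\hat g$ is a constant multiple of $g$, has constant
scalar curvature, and is K\"ahler with respect to $J$. It remains to show that
its K\"ahler form $\omega$ belongs to $\kappa$. Since $g$ is adapted,
$[\Omega]=t\kappa^{m-1}/(m-1)!$ for some $t$. Pairing this equation with
$\kappa$, and then with $[\omega]$, we obtain
$$mV=t\int_Mm\,\lambda_1\cdots\lambda_m\,d\mu_{\hat g},\qquad
mV=t\int_M\Big(\sum_j\frac1{\lambda_j}\Big)\lambda_1\cdots\lambda_m\,d\mu_{\hat g},$$
where the $\lambda_j$ are the eigenvalues of $\eta$ with respect to $\hat g$.
But $\sum\lambda_j=m$, so $\sum1/\lambda_j\geq m$, with equality only if every
$\lambda_j$ is $1$. Hence $\omega=\eta\in\kappa$.

Conversely, a K\"ahler metric of the stated kind has $s=4\pi m\tau$ and volume
$\kappa^m/m!$, and so gives equality. The last sentence of the theorem follows
from Theorem \ref{open}.
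\end{proof}

When $m=2$, the right-hand side of (\ref{sharp}) is
$32\pi^2(c_1\cdot\kappa)^2/\kappa^2$. For the polarization of a K\"ahler metric,
this is LeBrun's bound $32\pi^2(c_1^+)^2$. When $\tau=0$ the inequality is
trivial, but its equality case is not.

\begin{cor}
Let $g_0$ be a scalar-flat K\"ahler metric on $M$, with K\"ahler class $\kappa$.
Any Riemannian metric with $s\geq0$ which is adapted to $\kappa$ and sufficiently
$C^{0,\gamma}$-close to $g_0$ is again scalar-flat and K\"ahler.
\end{cor}

On admissible metrics, adaptedness amounts to $b_2(M)-1$ real equations. In the
negative case a single inequality will serve instead.

\begin{thm}\label{half}
Let $g_0$ be a K\"ahler metric of constant negative scalar curvature, with
K\"ahler class $\kappa$, which is not Einstein. Then
$$\varphi(g)=\frac{d}{dt}\Big|_{t=0}\|\kappa+t(c_1-\tau\kappa)\|_g$$
extends to a smooth function on a $C^{0,\gamma}$ neighborhood of $g_0$, with
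$\varphi(g_0)=0$ and $d\varphi_{g_0}\neq0$. Inequality (\ref{sharp}), and the
description of its equality case, hold for all smooth metrics in this
neighborhood with $\varphi\leq0$. The inequality fails for some metrics
arbitrarily close to $g_0$ with $\varphi>0$.
\end{thm}
\begin{proof}
Smoothness follows from Theorem \ref{open} and (\ref{der}), and
$\varphi(g_0)=0$ because $g_0$ is adapted. Without assuming adaptedness, the
proof of (\ref{chain}) gives
\begin{equation}\label{lag}
-\|s_-\|_{L^m}\leq4\pi\varphi(g)+4\pi\tau\|\kappa\|_g
\leq4\pi\varphi(g)+4\pi m\tau\,(\kappa^m/m!)^{1/m}.
\end{equation}
This implies (\ref{sharp}) when $\varphi\leq0$. In the case of equality,
$\hat g$ is a constant multiple of $g$ and is K\"ahler of constant scalar
curvature, as before. Since $\tau<0$, equality also holds in (\ref{amgm}), so
every $\lambda_j$ is $1$ and $\omega=\eta$.

Let $h\not\equiv0$ be the trace-free Ricci tensor of $g_0$, and let
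$g_t=g_0+th$. The first variation formula for the scalar curvature gives
$$\frac{d}{dt}\Big|_{t=0}\int_M|s|^md\mu=m|s|^{m-1}\int_M|h|^2d\mu>0 .$$
Thus (\ref{sharp}) fails for small $t<0$. Moreover, the two ends of (\ref{lag})
are smooth in $t$ and agree at $t=0$, so their derivatives agree there. Hence
$d\varphi_{g_0}(h)\neq0$.
\end{proof}

In dimension 4, Seiberg--Witten theory removes the need for admissibility on
K\"ahler surfaces with $c_1\cdot\kappa<0$. Nothing can do so in general in
higher dimensions.

\begin{xpl}
Let $m\geq3$, and let $M\subset\CP_{m+1}$ be a smooth hypersurface of degree
$m+3$. Its canonical bundle is ample, so it has a K\"ahler--Einstein metric with
$s<0$, by the Aubin--Yau theorem. The Lefschetz theorem shows that $M$ is simply
connected with $b_2=1$, so {\em every} metric is adapted to the K\"ahler class.
But $M$ is not spin. It therefore carries a metric of positive scalar curvature
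\cite{gl}, and hence also a scalar-flat metric \cite{kw}. These metrics violate
(\ref{sharp}).
\end{xpl}

\section{Ruled Manifolds}

Let $\Sigma$ be a compact complex curve of genus $\geq2$, and let $E\to\Sigma$
be a polystable holomorphic vector bundle of rank $m$. By the theorem of
Narasimhan and Seshadri \cite{ns}, $\mathbb P(E)$ is a flat $PU(m)$-bundle. Each
of its K\"ahler classes therefore contains a local product of multiples of the
Fubini--Study and hyperbolic metrics.

For $m=2$, LeBrun \cite{leb} used an orientation-reversing diffeomorphism to
show that the minimizers of his problem are locally symmetric. In higher rank,
Theorem \ref{main} supplies the integrable complex structure, and known results
in K\"ahler geometry do the rest.

\begin{thm}\label{ruled}
Let $g_0$ be such a locally symmetric K\"ahler metric on $M=\mathbb P(E)$, with
K\"ahler class $\kappa$ and scalar curvature $s_0\leq0$. Then every admissible
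Riemannian metric $g$ adapted to $\kappa$ satisfies
$$\int_M|s_g|^md\mu_g\geq\int_M|s_0|^md\mu_{g_0}.$$
If equality holds, the universal cover of $(M,g)$ is the Riemannian product of
$\CP_{m-1}$ and the hyperbolic plane, each with a constant multiple of its
standard metric.
\end{thm}
\begin{proof}
The inequality follows from Theorem \ref{main}. If equality holds, then after
rescaling $g$ is a K\"ahler metric of constant scalar curvature on some complex
manifold $X=(M,J)$, with the same K\"ahler class and first Chern class as $g_0$.
We first show that $X$ is a projective bundle.

The group $H^2(M,\mathbb Z)$ is freely generated by the fiber class $f$ and the
relative hyperplane class $h$ of the original ruling, and
$$c_1=mh+kf,\qquad\kappa=xh+yf,\qquad x>0,$$
for some $k$, $x$, $y$. Since $b_2=2$, we have $h^{2,0}(X)=0$. Thus $X$ is
projective, and $h$ and $f$ are classes of holomorphic line bundles.

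Because $H^1(M,\R)\neq0$ is pulled back from $\Sigma$, all fourfold products of
degree-one classes vanish, and the Albanese image of $X$ is a curve. Stein
factorization gives a holomorphic map $\pi:X\to C$ with connected fibers onto a
smooth curve, and $\pi^*$ is an isomorphism on $H^1(\,\cdot\,,\R)$. The products
of pairs of degree-one classes span $\R f$, so the fiber class of $\pi$ is a
multiple of $f$. This multiple is positive, since $\kappa^{m-1}\cdot f>0$. Hence
$f$ is nef, and $L=h+\ell f$ is ample for any integer $\ell\geq y/x$.

A general fiber $F$ of $\pi$ has dimension $m-1$ and real first Chern class
$mL|_F$. It is therefore Fano, and the Kobayashi--Ochiai theorem \cite{ko} gives
$(F,L)\cong(\CP_{m-1},\mathcal O(1))$. An equidimensional fibration of a
polarized manifold with this general fiber is a projective bundle
\cite[Lemma 2.12]{fuj}. Thus $X=\mathbb P(E')$ for some vector bundle $E'\to C$.

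Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman \cite{acgt} proved
that a projective bundle $\mathbb P(E')$ over a curve carries a K\"ahler metric
of constant scalar curvature only if $E'$ is polystable. So the class $\kappa$
on $X$ contains a locally symmetric metric of the above kind. Two K\"ahler
metrics of constant scalar curvature in one class differ by an automorphism
\cite{beb}, and $g$ is therefore isometric to this metric.
\end{proof}

The example of the previous section relies on simple connectivity. We do not
know whether admissibility can be dropped from Theorem \ref{ruled} when
$m\geq3$.

\end{document}
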